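\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newlist{conditions}{enumerate}{1}
\newlist{iconditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\setlist[iconditions]{label=\normalfont(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\HG}{\mathsf{H}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tG}{\widetilde{\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
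\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{assertion}{\indent Assertion}
\numberwithin{equation}{section}

\title{\bf Nice continuous rational maps into spheres:\\ the exact range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pairs $(n,p)$ such that, on every compact nonsingular real algebraic variety of dimension $n$, each map into the unit $p$-sphere that is homotopic to a nice continuous rational map is a uniform limit of such maps. This holds if and only if $p=1$, or $n\le 3p-1$, or $p+1$ is a power of $2$ and $n\le 3p+1$. In this range the limits are characterized by the algebraicity of one cohomology class modulo~$2$. For all other pairs, three conjectures of Kucharz and Kurdyka fail, and there are continuous rational maps that are not homotopic to nice ones.
\end{abstract}

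\section{Introduction and main results}\label{sec-1}

We use the terms \emph{real algebraic variety} and \emph{regular map} in the sense of \cite{BCR}. All varieties are affine, and nonsingular ones are equidimensional. Topological terms not preceded by the word Zariski are meant in the Euclidean topology. For manifolds and their maps, smooth means of class $\mathcal C^\infty$.

Fix a compact nonsingular real algebraic variety $X$ and a positive integer $p$. A continuous map $f$ from $X$ into the unit sphere $\SB^p$ is \emph{continuous rational} if it is regular on some Zariski open dense subset of $X$. The complement of the largest such subset is denoted by $P(f)$. We call $f$ a \emph{nice map} if it is continuous rational and $f(P(f))\ne\SB^p$. Approximation of maps into $\SB^p$ is always uniform approximation. This paper is concerned with two questions.

\begin{enumerate}[label=(Q\arabic*)]
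\item Can every map $X\to\SB^p$ homotopic to a nice map be approximated by nice maps?
\item Is every continuous rational map $X\to\SB^p$ homotopic to a nice map?
\end{enumerate}

Kucharz \cite[Theorem~1.1]{K2} answered (Q1) affirmatively for $\dim X\le 2p-3$. Using an approximation theorem of Benoist \cite{Be1}, he later reached $\dim X\le 2p-1$, cf.\ \cite[Theorem~1.9]{K3}. In any dimension, a map homotopic to a nice map is a limit of continuous rational maps \cite[Corollary~1.5]{K3}, but that result does not make the approximating maps nice. Question (Q2) is raised in \cite{K2,K3}. Conjectures A and C of Kucharz and Kurdyka \cite{KK} predict affirmative answers to both questions in all dimensions.

We show that the correct bound on the dimension is
\begin{equation*}
b(p)=\begin{cases}
\infty & \text{if } p=1,\\
3p+1 & \text{if } p\ge3 \text{ and } p+1 \text{ is a power of } 2,\\
3p-1 & \text{otherwise.}
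\end{cases}
\end{equation*}
Let $s_p$ be the nonzero element of $H^p(\SB^p;\Z/2)$. Write $H^p_{\alg}(X;\Z/2)$ for the group of \emph{algebraic} classes, that is, those Poincar\'e dual to classes of Zariski closed subvarieties of codimension~$p$.

\begin{theorem}\label{th-1-1}
Let $X$ be a compact nonsingular real algebraic variety with $\dim X\le b(p)$, and let $h\colon X\to\SB^p$ be continuous. Then these conditions are equivalent:
\begin{conditions}
\item $h$ can be approximated by nice maps.
\item $h$ is homotopic to a nice map.
\item $h$ is homotopic to a continuous rational map.
\item $h^*(s_p)$ belongs to $H^p_{\alg}(X;\Z/2)$.
\end{conditions}
\end{theorem}

\begin{example}
All cohomology classes modulo $2$ of a product $X$ of unit spheres are algebraic. Hence nice maps are dense among the continuous maps $X\to\SB^p$ whenever $\dim X\le b(p)$.
\end{example}

The bound in Theorem~\ref{th-1-1} is optimal for every $p$.

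\begin{theorem}\label{th-1-3}
Let $n$ and $p$ be integers with $p\ge2$ and $n>b(p)$.
\begin{iconditions}
\item There exist a compact connected nonsingular real algebraic variety $X$ of dimension $n$ and a smooth map $X\to\SB^p$ that is homotopic to a nice map but cannot be approximated by nice maps.
\item There exist a compact nonsingular real algebraic variety $X$ of dimension $n$ and a continuous rational map $X\to\SB^p$ that is not homotopic to any nice map.
\end{iconditions}
\end{theorem}

In the smallest case, $p=2$ and $n=6$, the variety in (i) is diffeomorphic to the connected sum of two copies of $\SB^2\times\SB^4$.

Theorem~\ref{th-1-1} rests on a result about submanifolds. As in \cite{K2}, a compact smooth submanifold $M$ of $X$ \emph{admits a weak algebraic approximation} if its inclusion map is a $\mathcal C^\infty$ limit of embeddings whose images are nonsingular Zariski locally closed subvarieties of $X$.

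\begin{theorem}\label{th-1-4}
Let $X$ be a compact nonsingular real algebraic variety with $\dim X\le b(p)$. A compact smooth submanifold of $X$ of codimension $p$ with trivial normal bundle admits a weak algebraic approximation if and only if its class in $H^p(X;\Z/2)$ is algebraic.
\end{theorem}

An unoriented bordism class of $X$ is \emph{algebraic} if it is represented by a regular map defined on a compact nonsingular variety. It was conjectured in \cite{KK} that every submanifold with algebraic bordism class admits a weak algebraic approximation. Banecki \cite{Ba1} found a counterexample of codimension $2$ in dimension $6$. He points out that his obstruction does not apply to submanifolds with trivial normal bundle, and leaves that case, which is Conjecture B($p$) of \cite{KK}, open. Our results decide it in each dimension.

\begin{corollary}\label{cor-1-5}
Let $n$ and $p$ be positive integers. Each of the following statements holds for all compact nonsingular real algebraic varieties $X$ of dimension $n$ if and only if $n\le b(p)$.
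\begin{enumerate}[label=\normalfont(\Alph*)]
\item Every map $X\to\SB^p$ homotopic to a nice map can be approximated by nice maps.
\item Every compact smooth submanifold of $X$ of codimension $p$, with trivial normal bundle and algebraic bordism class, admits a weak algebraic approximation.
\item Every continuous rational map $X\to\SB^p$ can be approximated by nice maps.
\item Every continuous rational map $X\to\SB^p$ is homotopic to a nice map.
\end{enumerate}
\end{corollary}

Statements (B) and (C) are Conjectures B($p$) and C of \cite{KK}. Conjecture A of that paper asserts the equivalence of six conditions. They include (a) and (b) of Theorem~\ref{th-1-1}, follow from (a), and imply (d). So Conjecture A also holds exactly for $n\le b(p)$.

Theorems~\ref{th-1-1} and~\ref{th-1-4} are proved in Section~\ref{sec-2}. The difficulty is to prevent nonreal points of an algebraic model of $M$ from being mapped into $M$. For $n<3p$ general position suffices. We obtain it by combining the relative Nash--Tognoli construction \cite{AK2} with residual intersections, in the spirit of Hironaka \cite{H2} and Benoist \cite{Be1}. The two additional dimensions require a surgery. Section~\ref{sec-3} contains the counterexamples. As in \cite{Ba1}, the obstruction comes from the topology of a complexification. It is a relative form of the restrictions that Steenrod squares impose on algebraic cycles, cf.\ \cite{AH2,Be2}.

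\section{Weak algebraic approximation of framed submanifolds}\label{sec-2}

By a \emph{scheme} we mean a quasi-projective scheme over $\R$. Smooth schemes are equidimensional. The group $G=\Z/2$ acts on complex points by conjugation, and the words \emph{invariant} and \emph{equivariant} refer to this action. We write $\HG^*$ for Borel $G$-equivariant cohomology with coefficients in $\Z/2$, and shorten $\HG^*(Y(\C))$ to $\HG^*(Y)$. If $G$ acts trivially on a space $T$, then $\HG^*(T)=H^*(T;\Z/2)[\omega]$ with $\deg\omega=1$. A cycle of codimension $q$ on a smooth scheme $Y$ has an equivariant class $z\in\HG^{2q}(Y)$ and a real class $u\in H^q(Y(\R);\Z/2)$. By \cite[Theorem~1.18]{BW},
\begin{equation}\label{eq-real}
z|_{Y(\R)}=\sum_{i=0}^q \Sq^i(u)\,\omega^{q-i}.
\end{equation}

On compact nonsingular varieties, algebraic classes form a ring containing the Stiefel--Whitney classes, and are preserved by pullback and pushforward along regular maps, cf.\ \cite{AK2}. Resolution of singularities \cite{H1} is used freely. The link between submanifolds and maps is the following theorem of Kucharz.

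\begin{theorem}[{\cite[Theorem~1.2]{K1}}]\label{th-K}
Let $X$ be a compact nonsingular real algebraic variety and $h\colon X\to\SB^p$ a smooth map. If the fiber of $h$ over some regular value admits a weak algebraic approximation, then $h$ can be approximated by nice maps.
\end{theorem}

We begin with three lemmas that are essentially known. For the first, cf.\ \cite{IS,K4}; for the second, cf.\ \cite[Lemma~10]{AK1}.

\begin{lemma}\label{lem-bord}
Let $M$ be a compact smooth submanifold, with trivial normal bundle, of a compact nonsingular real algebraic variety $X$. If its homology class $[M]_X$ is algebraic, then so is its bordism class.
\end{lemma}

\begin{proof}
The bordism module $\mathfrak N_*(X)$ is free over $\mathfrak N_*(\mathrm{point})$ on any family of maps $f_i\colon N_i\to X$ for which the classes $f_{i*}[N_i]$ form a basis of $H_*(X;\Z/2)$, cf.\ \cite[\S17]{CF}. Choose the family so that its members indexed by some set $J$ are regular maps and give a basis of the algebraic classes. Write the bordism class of $M$ as $\sum a_i[f_i]$. All elements of $\mathfrak N_*(\mathrm{point})$ are algebraic, so it suffices to show that $a_i=0$ for $i\notin J$.

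If not, let $r$ be the least dimension of a nonzero $a_i$ with $i\notin J$. For a monomial $w$ of degree $r$ in the Stiefel--Whitney classes, consider the additive bordism invariant $f_*(w(N)\cap[N])$ of maps $f\colon N\to X$. Its value on $M$ is the algebraic class $w(X)\cap[M]_X$. Its value on $a_i[f_i]$ is algebraic if $i\in J$, is zero if $\dim a_i>r$, and is $w[a_i]\,f_{i*}[N_i]$ if $\dim a_i=r$. Hence all Stiefel--Whitney numbers of the $a_i$ with $i\notin J$ and $\dim a_i=r$ vanish. By Thom's theorem these $a_i$ are zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem-rec}
Let $g\colon W\to\UC$ be a proper morphism of schemes, with $\UC$ smooth and $W$ smooth of dimension $d$ along $W(\R)$. Suppose that $g$ embeds $W(\R)$ as a compact smooth submanifold $M$ of $\UC(\R)$ and maps no nonreal point into $M$. Then $M$ is a nonsingular Zariski locally closed subvariety of $\UC(\R)$.
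\end{lemma}

\begin{proof}
Each fiber of $g$ over $M$ is a single reduced real point. Thus $g$ is finite over an open subscheme containing $M$, and by Nakayama's lemma it is a closed immersion over a smaller one. The image of this closed immersion has real locus $M$ and is smooth along it.
\end{proof}

\begin{lemma}\label{lem-seif}
Let $E'$ be a vector bundle on a smooth manifold, and let $B$ be a compact submanifold with boundary whose normal bundle is isomorphic to $E'|_B$. Then $E'\oplus\R$ has a smooth section that is transverse to the zero section, has zero set $\partial B$, and equals $(0,1)$ outside a compact set.
\end{lemma}

\begin{proof}
Enlarge $B$ to $B'$ by an open outer collar. Identify a tubular neighborhood of $B'$ with $E'|_{B'}$, and let $v$ be the tautological section of $E'$ over it. Choose a function $\lambda$ on $B'$ having $0$ as a regular value and satisfying $\{\lambda\le0\}=B$. Let $\chi$ be a function with values in $[0,1]$ that has compact support in the tube and equals $1$ near $B$. Then $(\chi v,\ \chi\lambda+1-\chi)$ is the required section.
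\end{proof}

For the rest of this section, $X=\XC(\R)$, where $\XC$ is a smooth projective scheme of dimension $n\ge p$. Every compact nonsingular real algebraic variety of dimension $n$ has this form. We set
\begin{equation*}
d=n-p,\qquad k=n-3p,
\end{equation*}
and assume that $k\le1$. The letter $M$ denotes a compact smooth $d$-dimensional submanifold of~$X$.

Let $W$ be a smooth projective scheme of dimension $d$ with a morphism $g\colon W\to\XC$. For $S\subseteq X$, put
\begin{equation*}
K(W,S)=\{w\in W(\C)\setminus W(\R)\mid g(w)\in S\}.
\end{equation*}
We call $W$ a \emph{model} of $M$ if $g$ maps $W(\R)$ diffeomorphically onto $M$. In that case $K(W,M)$ is compact, because $g$ is injective near each real point while $g(w)=g(\bar w)$ on $K(W,M)$. We say that $W$ is \emph{in general position over} $M$ if the map $W(\C)\setminus W(\R)\to\XC(\C)$ is transverse to $M$ and each nonempty fiber of $K(W,M)\to M$ is a single conjugate pair.

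Suppose that $W$ is in general position over $M$, and is either a model of $M$ or has no real points. Then $K(W,M)$ is a compact manifold of dimension $3d-2n=k$, and is empty if $k<0$. Since $k\le1$, transversality forces $dg$ to be injective at its points. Therefore
\begin{equation*}
T(W)=g(K(W,M))
\end{equation*}
is a compact $k$-dimensional submanifold of $M$, doubly covered by $K(W,M)$.

General position will be achieved by the following \emph{residual construction}. Suppose that $W$ is a closed subscheme of $V=\XC\times F$, where $F$ is smooth and projective, and that $g$ is the projection. The codimension of $W$ is $c=\dim F+p$. Let $E$ be a vector bundle of rank $c$ on $V$, and let $\pi\colon\widehat V\to V$ be the blowup along $W$, with exceptional divisor $\Delta$. Fix a projective embedding of $V$. Each element $\sigma$ of
\begin{equation*}
H_l=H^0(V,\mathcal I_W\otimes E(2l))
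\end{equation*}
is a section of $\widehat E=\pi^*(E(2l))(-\Delta)$. Denote its zero scheme in $\widehat V$ by $W_\sigma$.

For large $l$, the space $H_l\otimes\C$ maps onto the sum of the fibers of $\widehat E$ at any five or fewer points with distinct images in $V(\C)$. To see this, multiply generating sections by suitable products of linear forms. Consider a configuration of at most one real point and at most two nonreal points of $\widehat V$, such that these points and the conjugates of the nonreal ones have distinct images. Vanishing of $\sigma$ then imposes $c$ real conditions at the real point and $2c$ at each nonreal point, all independent. By the parametric transversality theorem, for almost every $\sigma$ these conditions cut transversally any given manifold of configurations, and each stratum of a given semialgebraic set of configurations. By Bertini's theorem, $W_\sigma$ is smooth of dimension $d$, or empty, for almost every $\sigma$. We always take $l$ large and $\sigma$ general in this sense.

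\begin{lemma}\label{lem-gen}
If the bordism class of $M$ is algebraic, then there are submanifolds $M'$, arbitrarily $\mathcal C^\infty$ close to $M$, that have a model in general position over $M'$.
\end{lemma}

\begin{proof}
There are a morphism $g\colon W\to\XC$, with $W$ smooth and projective of dimension $d$, and a smooth bordism $B\to X$ between $W(\R)$ and $M$. Choose a surjection $\OC_W^r\to T_W(2j)\oplus\OC_W$. It defines a morphism from $W$ to a Grassmannian $\Gr$. Over $W(\R)$ the target of the surjection is isomorphic to $TB$. Hence, after increasing $r$, the map $W(\R)\to\Gr(\R)$ extends to a map on $B$ that pulls the tautological quotient bundle back to $TB$. Embed $W$ in $\PB^N$ with $W(\R)\subseteq\R^N$, and extend to an embedding of $B$ in $\R^N$, taking $N$ large.

We have now embedded $W$ in $V=\XC\times\Gr\times\PB^N$, and $B$ in $V(\R)$. The normal bundle of $B$ is stably isomorphic to the restriction of $T_{\XC\times\Gr}\oplus\mathcal S$, where $\mathcal S$ is the tautological subbundle. For large $N$ it is therefore isomorphic to the restriction of an algebraic bundle $E'$ on $V$, obtained by adding a trivial summand. Set $E=E'\oplus\OC_V$. Lemma~\ref{lem-seif} gives a smooth section $\sigma_0$ of $E$ over $V(\R)$ that vanishes transversally along $W(\R)\sqcup M$ and nowhere else.

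Let $\theta$ be the sum of the squares of the homogeneous coordinates on $V$. As $\sigma_0$ vanishes on $W(\R)$, it is a combination, with smooth coefficients, of sections $\sigma/\theta^l$ with $\sigma\in H_l$. Approximate the coefficients by forms divided by powers of $\theta$. For large $l$ this yields a nonempty open set of $\sigma\in H_l$ with $\sigma/\theta^l$ as close to $\sigma_0$ as we wish. For such $\sigma$, transversality along $W(\R)$ implies that $W_\sigma(\C)$ has no points over $W(\R)$. Thus $W_\sigma$ is a model of a submanifold $M'$ close to $M$, and its nonreal points have nonreal images in $V$.

The points of $K(W_\sigma,X)$ outside $\Delta$ are cut out by $2c$ conditions from a manifold of dimension $n+2\dim F$. Those on $\Delta$ are cut out from $\pi^{-1}(K(W,X))$, which has dimension $\dim K(W,X)+2(c-1)$. Hence
\begin{equation*}
\dim K(W_\sigma,X)\le\max\{n-2p,\ \dim K(W,X)-2\},
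\end{equation*}
where a set of negative dimension is empty. Since $W_\sigma(\R)$ is again bordant to $M$, we may repeat the construction, and so assume from the outset that $\dim K(W,X)\le n-2p$.

Now consider pairs $(z,w)$, consisting of a real and a nonreal point of $W_\sigma$ with the same image in $X$. Those with $w\in\Delta$ form a set of dimension at most
\begin{equation*}
(n-2p)+2(c-1)+\dim F-3c=k-2<0.
\end{equation*}
The others are cut out transversally by $3c$ conditions from a manifold of dimension $n+3\dim F$. This says precisely that the nonreal part of $W_\sigma(\C)$ is transverse to $M'$. Finally, the analogous triples $(z,w,w')$ with $w'\notin\{w,\bar w\}$ form a set of dimension $n-5p<0$. So $W_\sigma$ is in general position over $M'$.
\end{proof}

The next lemma is where powers of $2$ enter.

\begin{lemma}\label{lem-quad}
Assume that $p+1$ is a power of $2$ and $k\in\{0,1\}$. If $M$ has a model in general position over $M$, then it has such a model $W$ with $[T(W)]=0$ in $H_k(M;\Z/2)$.
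\end{lemma}

\begin{proof}
Let $W$ be a model in general position, with $T(W)\neq\varnothing$. It suffices to find $W_1$ without real points, in general position over $M$, such that $T(W_1)$ is disjoint from $T(W)$ and homologous to it. Then $W\sqcup W_1$ is the required model.

Let $D_0$ be the locally closed subscheme of the symmetric square of $W$ formed by the pairs of distinct points with the same image in $\XC$. Its real locus is $K(W,X)/G$. Its closure has no further real points, since $g$ is an immersion along $W(\R)$. For $w\in K(W,M)$, the images of $d_wg$ and $d_{\bar w}g$ span the tangent space of $\XC(\C)$, by transversality. So $D_0$ is smooth of dimension $n-2p$ at $\{w,\bar w\}$. Resolving the components of the closure through these points gives a morphism $D\to\XC$, with $D$ smooth and projective of dimension $n-2p$. The map $D(\R)\to X$ is transverse to $M$, and the preimage of $M$ is identified with $T(W)$. Thus the real class $u\in H^{2p}(X;\Z/2)$ of $D$ restricts on $M$ to the Poincar\'e dual of $[T(W)]$.

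Let $Q\subseteq\PB^{p+1}$ be the quadric $x_0^2+\dots+x_{p+1}^2=0$. Then $Q(\C)/G$ is the Grassmannian of $2$-planes in $\R^{p+2}$, and $\omega$ is the first Stiefel--Whitney class of its tautological bundle. By Pieri's formula, $\omega^{2p}$ evaluates on it to the Catalan number $\frac1{p+1}\binom{2p}{p}$ modulo $2$. This number is odd because $p+1$ is a power of $2$.

Start with $W_1=D\times Q\to\XC\times Q$. Embed $W_1$ in $\XC\times Q\times\PB^N$ over $\XC\times Q$, and apply the residual construction with $F=Q\times\PB^N$ and $E$ trivial. The cycle $[W_1]+\pi_*[(W_1)_\sigma]$ is a complete intersection of hypersurfaces of even degree. So $W_1$ and $(W_1)_\sigma$ have the same class in $\HG^{4p}(\XC\times Q)$. The set $M=g(W(\R))$ is semialgebraic, and the count made in Lemma~\ref{lem-gen} gives
\begin{equation*}
\dim K((W_1)_\sigma,M)\le\max\{k,\ \dim K(W_1,M)-2\}.
\end{equation*}
Replace $W_1$ by $(W_1)_\sigma$ repeatedly until $\dim K(W_1,M)\le k$, and then once more. At the last step no point over $M$ lies on the exceptional divisor, and transversality to $M$ holds. There are no two distinct nonconjugate points over one point of $M$, since $d-4p<0$. There is no point over $T(W)$, since $k-2p<0$.

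The resulting $W_1$ has the same class as $D\times Q$. By \eqref{eq-real}, this class restricts on $M\times Q(\C)/G$ to $\sum\Sq^i(u|_M)\,\omega^{2p-i}$. By transversality, the restriction is Poincar\'e dual to the class of $K(W_1,M)/G$. Integration over the $2p$-dimensional manifold $Q(\C)/G$ shows that $[T(W_1)]$ is dual to $u|_M$, as required.
\end{proof}

The surgery will use the following special case of \cite[Theorem~8]{AK1}; a detailed proof is in \cite[\S2.3]{Ba2}.

\begin{lemma}[Akbulut--King]\label{lem-AK}
Let $C\subseteq\R^a\times\C^N$ be a compact invariant set whose projection to $\R^a$ has finite fibers. Every continuous equivariant function $C\to\C$ is a uniform limit of polynomials with real coefficients. If the function vanishes on an invariant open subset of $C$ that is a smooth manifold, then the convergence can be taken in the $\mathcal C^\infty$ topology on compact parts of that subset.
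\end{lemma}

\begin{proposition}\label{prop-surg}
Assume that $p\ge3$ is odd and $k\in\{0,1\}$. Suppose that $M$ has trivial normal bundle and has a model $W$ in general position over $M$ with $[T(W)]=0$ in $H_k(M;\Z/2)$. Then $M$ admits a weak algebraic approximation.
\end{proposition}

\begin{proof}
Put $K=K(W,M)$ and $T=T(W)$. We shall realize $W$ as a Cartier divisor on a scheme whose complex points over $M$ contain a manifold bounded by $K$. Then $K$ can be removed by passing to a linearly equivalent divisor.

Any open subscheme of $\XC$ containing $M$ contains an affine one that still contains $M$. Indeed, define its complement by forms of equal degree and remove the zeros of the sum of their squares. Since $g$ has finite fibers over $M$, it is finite over such an affine subscheme $\UC$. Replace $W$ by $g^{-1}(\UC)$, and embed it as a closed subscheme of $\UC\times\A^N$, with $N\ge3$. Let $I$ be its ideal and $c=N+p$ its codimension. We write points as $(x,t)$, call the directions of $\C^N$ \emph{vertical}, and put
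\begin{equation*}
\Omega=M\times(\C^N\setminus\R^N).
\end{equation*}
The points of $W(\C)$ over $M$ are those of $W(\R)\cup K$. At such a point $w$, the complex normal space $\mathcal N_w$ of $W$ contains the vertical space, as $d_wg$ is injective.

An element $\sigma=\sum a_j\otimes P_j$ of $\mathcal J=\mathcal C^\infty(M,\R)\otimes_\R I$ defines an equivariant function on $M\times\C^N$. It also defines linear forms
\begin{equation*}
D\sigma(w)=\sum a_j(g(w))\,d_wP_j\quad\text{on }\mathcal N_w,\qquad w\in W(\R)\cup K.
\end{equation*}
Every smooth equivariant family of linear forms arises in this way. Indeed, the differential of an element of $I$ can be prescribed on $\mathcal N_w$, compatibly with conjugation, at the at most three points $w$ over any point of $M$. This gives local solutions, which are glued by a partition of unity on $M$.

\begin{assertion}\label{as-1}
There exist $\sigma=(\sigma',\sigma_c)\in\mathcal J^{c-1}\times\mathcal J$, a compact invariant neighborhood $O$ of $K$ in $\Omega$, and a smooth equivariant complex function $\varphi$ defined near $O$, with these properties:
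\begin{iconditions}
\item Along $W(\R)\cup K$, the map $D\sigma'$ is surjective, and is injective on the vertical space. Along $K$, the map $D\sigma$ is bijective.
\item $\varphi=\sigma_c$ near $K$, and the zero set of $(\sigma',\varphi)$ in $O$ is $K$.
\item On the boundary of $O$, the map $(\sigma',\varphi)$ avoids $\{0\}\times(-\infty,0]$.
\end{iconditions}
\end{assertion}

The quotient of $\mathcal N$ by the vertical bundle is equivariantly trivial. Over $W(\R)$ this is the hypothesis on $M$. Over $K$ it holds because $G$ acts freely and $\dim K\le1$. So we can choose $\sigma$ satisfying (i). By transversality, $\sigma|_\Omega$ is a submersion along $K$. Near $K$, the conditions $\sigma'=0$ and $\sigma_c\in[-\varepsilon,0]$ define an invariant collar $\tG_0$ of $K$. It has no vertical tangent vectors. Thus, for small $\varepsilon$, the quotient $\tG_0/G$ embeds in $M$ as a collar of $T$.

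In degrees $0$ and $1$, unoriented bordism agrees with homology modulo $2$. Moreover, $\dim M=2p+k\ge2(k+1)+1$. Hence the collar extends to a compact submanifold $\Gamma\subseteq M$ with $\partial\Gamma=T$ and without closed components. Its normal bundle $\nu$ in $M$ has rank $2p-1$. Let $\tG\to\Gamma$ be the orientation covering of $\nu$.

The normal bundle of $\tG_0$ in $\Omega$ is an extension of $\nu$ by the vertical bundle. It is trivialized by
\begin{equation}\label{eq-collar}
(d\sigma',\ i\,d\operatorname{Im}\sigma_c),\quad\text{with values in }\C^{c-1}\oplus i\R.
\end{equation}
This orients $\nu$ at each point of $\tG_0$. The orientations at conjugate points differ by the sign $(-1)^{c-N}=(-1)^p=-1$. Therefore $\tG_0$ is identified with the part of $\tG$ over the collar. Since $\C^N\setminus\R^N$ is simply connected, the coordinate $t$ extends from $\tG_0$ to a smooth equivariant map $\gamma\colon\tG\to\C^N\setminus\R^N$. We regard $\tG$ as a submanifold of $\Omega$ by means of the graph of $\gamma$. Its normal bundle is oriented.

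For $w\in\tG$, let $\mathcal A_w$ be the space of orientation-preserving real isomorphisms
\begin{equation*}
\alpha=(\alpha',\alpha'')\colon T_w\Omega/T_w\tG\to\C^{c-1}\oplus i\R
\end{equation*}
such that $\alpha'$ is complex linear and injective on the vertical space. Conjugation identifies $\mathcal A_w$ with $\mathcal A_{\bar w}$, so these spaces form a fiber bundle over $\Gamma$. Formula \eqref{eq-collar} gives a section near $T$.

The space $\mathcal A_w$ fibers over the simply connected space of complex linear injections $\C^N\to\C^{N+p-1}$, with fiber homotopy equivalent to $SO(2p-1)$. Thus it is connected, and its fundamental group has order at most $2$ and is generated by the loop that rotates the first complex coordinate of $\alpha'$. If $k=0$, the section extends over $\Gamma$. If $k=1$, there is one obstruction in this group for each component of $\Gamma$. Choose a small boundary arc on each component with nonzero obstruction. By interpolation, there is a polynomial in $t$, with coefficients in $\mathcal C^\infty(M,\R)$, that winds once around the unit circle along each lift of these arcs and equals $1$ on the rest of $W(\R)\cup K$. Multiplying the first component of $\sigma'$ by it removes the obstructions, and preserves (i) and the germ of the collar. So in both cases we obtain a smooth section $\alpha$ over $\Gamma$ that agrees with \eqref{eq-collar} near $T$.

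Next we arrange that $\sigma'=0$ and $d\sigma'=\alpha'$ along $\tG$. This already holds over a neighborhood of $T$. At a point of $\tG\setminus K$, some $P\in I$ is nonzero. Extend $\gamma$ locally to a smooth map on an open subset of $M$. By Hermite interpolation, adding to $\sigma'$ the product of $P^2$ and a vector of polynomials in $t$ with smooth real coefficients allows us to prescribe, equivariantly, its values and first vertical derivatives at $\gamma(x)$ and $\overline{\gamma(x)}$. This solves the problem locally, without changing $D\sigma'$. A partition of unity on $M$ gives a global solution, unchanged near $T$.

Finally, choose a smooth equivariant $\varphi$ near $\tG$ that equals $\sigma_c$ near $K$, is real and negative on $\tG\setminus K$, and satisfies $i\,d\operatorname{Im}\varphi=\alpha''$ along $\tG$. In a small compact invariant neighborhood $O$ of $\tG$, the conditions $\sigma'=0$ and $\varphi\in(-\infty,0]$ define exactly $\tG$. This proves Assertion~\ref{as-1}.

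\medskip
Properties (i)--(iii) survive $\mathcal C^1$-small changes of the coefficients $a_j$ of $\sigma'$, including the addition of new terms with small coefficients. For (ii), note that $(\sigma',\varphi)$ still vanishes on $K$ and is a submersion there. We may therefore assume that $\sigma'=(\sigma_1,\dots,\sigma_{c-1})$ belongs to $I^{c-1}$. For each $j\le N$, the ideal $I$ contains a monic polynomial in $t_j$ over $\OC(\UC)$ whose degree exceeds the degree of $\sigma_j$ in $t$. Add a small nonzero multiple of it to $\sigma_j$. Then the scheme
\begin{equation*}
V=\{\sigma'=0\}\subseteq\UC\times\A^N
\end{equation*}
is finite over $\UC$. The points of $W$ where $d\sigma'$ has rank less than $c-1$ form a Zariski closed set whose image misses $M$. After shrinking $\UC$, the scheme $V$ is thus smooth of dimension $d+1$ along $W$, and $W$ is a Cartier divisor on $V$. Let $\tau_0$ be the canonical section of $\mathcal L=\OC_V(W)$. Denote by $C$ the set of points of $V(\C)$ over $\UC(\R)$, and by $C_S$ its part over a subset $S$.

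\begin{assertion}\label{as-2}
There is a continuous equivariant section $\eta$ of $\mathcal L$ over $C$, vanishing near $V(\R)$, such that the zero set of $\tau_0+\eta$ in $C_M$ is $W(\R)$.
\end{assertion}

By (iii), the principal logarithm of $\varphi$ is defined on $C_M\cap\partial O$. Extend it to a continuous equivariant function on $C_M\setminus\operatorname{int}O$ that vanishes near the real points. Define $\psi$ on $C_M$ as the exponential of this extension outside $O$, and as $\varphi$ in $O$. By (ii), $\psi$ vanishes only on $K$. Near $K$ we have $\psi=\sigma_c=s\tau_0$, where $s$ is a continuous section of $\mathcal L^{-1}$, and $s$ is nonzero on $K$ by (i). Hence $\tau_0/\psi$ extends to a continuous section over $C_M$ with zero set $W(\R)$. It equals $\tau_0$ near the real points. Extending $\tau_0/\psi-\tau_0$ equivariantly to $C$, with support away from $V(\R)$, proves Assertion~\ref{as-2}.

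\medskip
By (i), the map $V(\C)\to\UC(\C)$ is an immersion along $W(\R)$. So all points of $C$ near $W(\R)$ are real, and $W(\R)$ is open in $C_M$. By properness, $M$ has a compact neighborhood $S$ in $\UC(\R)$ such that $C_S$ is a disjoint union of compact sets $C'$ and $C''$, where $W(\R)\subseteq C'\subseteq V(\R)$ and $\tau_0+\eta$ has no zeros on $C''$.

Embed $\UC$ as a closed subscheme of an affine space in such a way that $\rho(x)=\sum x_j^2$ is less than $1$ on $S$. Write $\eta$ as a combination of finitely many global generators of $\mathcal L$, with continuous equivariant coefficients vanishing near $V(\R)$. Lemma~\ref{lem-AK} gives $\eta'\in H^0(V,\mathcal L)$ that is uniformly close to $\eta$ on $C\cap\{\rho\le2\}$ and $\mathcal C^\infty$ small on a fixed neighborhood of $W(\R)$ in $V(\R)$. Put
\begin{equation*}
\tau=(1+\rho^l)\tau_0+\eta'.
\end{equation*}
On the closed semialgebraic set $V(\R)\cap\{\rho\ge2\}$, the function $\eta'/\tau_0$ is continuous and semialgebraic, and $\rho$ is proper. Hence $|\eta'/\tau_0|\le\rho^l$ there for large $l$, and $\tau$ has no zeros on this set. If $\eta'$ is a good enough approximation and $l$ is large, then $\tau$ has no zeros on $C''$, and no real zeros outside the fixed neighborhood of $W(\R)$. On that neighborhood it is $\mathcal C^\infty$ close to $\tau_0$.

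The scheme $W'=\{\tau=0\}$ is therefore finite over $\UC$ and smooth of dimension $d$ along its real locus. This locus embeds in $X$ as a submanifold $M'\subseteq S$, as close to $M$ as we wish. A nonreal point of $W'$ over $M'$ would lie in $C''$, which is impossible. By Lemma~\ref{lem-rec}, $M'$ is a nonsingular Zariski locally closed subvariety of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-4}]
The condition is necessary, since a compact nonsingular Zariski locally closed subvariety has the same homology class as its Zariski closure. For $p=1$ it is sufficient by \cite[Theorem~12.4.11]{BCR}. Let $p\ge2$, so that $k\le1$. By Lemmas~\ref{lem-bord} and~\ref{lem-gen}, after an arbitrarily small perturbation the submanifold has a model in general position. If $k<0$, we conclude by Lemma~\ref{lem-rec}. Otherwise $p\ge3$ and $p+1$ is a power of $2$, and we conclude by Lemma~\ref{lem-quad} and Proposition~\ref{prop-surg}.
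\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-1}]
Clearly (a) implies (b), and (b) implies (c). Let $f\colon X\to\SB^p$ be continuous rational. There is a composite $\pi\colon X'\to X$ of blowups with nonsingular centers such that $f\circ\pi$ is regular. Then $f^*(s_p)=\pi_*((f\circ\pi)^*(s_p))$ is algebraic, so (c) implies (d).

Assume (d). We may take $h$ smooth. A regular fiber of $h$ has trivial normal bundle and represents $h^*(s_p)$. Theorems~\ref{th-1-4} and~\ref{th-K} now give (a).
\end{proof}

\section{Obstructions to approximation by nice maps}\label{sec-3}

Fix $p\ge2$ and $n>b(p)$. We shall construct a variety on which every subvariety in a certain class of codimension $p$ must meet all members of a family of submanifolds, although its intersection with each of them is zero in homology modulo $2$.

We first define an integer $m$, a smooth affine hypersurface $Y_1=\{\Phi=1\}$, and a closed subscheme $Z_1\subseteq Y_1$ of codimension $p$.

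\smallskip
\emph{Case I: $p+1$ is not a power of $2$.} Put $m=2p$ and
\begin{equation*}
\Phi=x\cdot y+s^2\quad(x,y\in\A^p),\qquad Z_1=\{y=0,\ s=1\}.
\end{equation*}

\emph{Case II: $p+1$ is a power of $2$.} Put $m=2p+2$ and
\begin{equation*}
\Phi=\det(A)+x\cdot y+s^2\quad(x,y\in\A^{p-2}),
\end{equation*}
where $A$ is a $3\times3$ matrix. Here $Z_1$ is given by $y=0$, $s=1$ and the linear dependence of the first two columns of $A$.

\smallskip
In both cases $n\ge m+p$. In Case I, $Y_1(\C)$ is homotopy equivalent to $\SB^{2p}$. For a sum of weighted homogeneous polynomials in separate variables, the fiber over $1$ is homotopy equivalent to the join of their fibers over $1$, cf.\ \cite{O}. So in Case II, $Y_1(\C)$ is homotopy equivalent to the $(2p-3)$-fold suspension of $SU(3)$. It then has cells in dimensions $0$, $2p$, $2p+2$ and $2p+5$, and $\Sq^2$ is nonzero on its cohomology of degree $2p$. In that case let $\zeta'$ generate $H^{2p+2}(Y_1(\C);\Z)\cong\Z$.

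In Case I, the map $\iota\colon\SB^p\to Y_1(\R)$, $(y,s)\mapsto(y,y,s)$, meets $Z_1$ once, transversally, and passes through the point $o=(0,0,-1)\notin Z_1$. In Case II, the block matrices $A=\operatorname{diag}(1,A')$ cut out a copy of the pair $(Y_1,Z_1)$ of Case I, transversally to $Z_1$. This defines $\iota$ and $o$ in Case II as well. Let $\zeta\in\HG^{2p}(Y_1)$ be the class of $Z_1$. By \eqref{eq-real},
\begin{equation}\label{eq-zeta}
\iota^*\zeta=\omega^ps_p.
\end{equation}
Hence $\zeta$ is the nonzero element of $\HG^{2p}(Y_1,o)\cong H^{2p}(Y_1(\C);\Z/2)$.

Choose a smooth map $\kappa\colon\SB^m\to Y_1(\C)$ that is a homotopy equivalence in Case I, and satisfies $\kappa^*\zeta'\ne0$ in Case II. For the latter, suspend a generator of $\pi_5(SU(3))$. After a homotopy, we assume that each of $\iota$ and $\kappa$ is constant, with value $o$, near some point, and that $\iota$ still meets $Z_1$ once, transversally.

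Write $\Phi(v'+rv'')=\Phi'+r\Phi''$, where $\Phi'$ and $\Phi''$ are polynomials in $v'$, $v''$ and $t=r^2$. Define
\begin{equation*}
\widehat Y=\{(t,v',v'')\mid\Phi'=1,\ \Phi''=0\},\qquad Y=\widehat Y\cap\{t\ne0\}.
\end{equation*}
The two equations have independent differentials on $\widehat Y$, so $\widehat Y$ is smooth and $\widehat Y(\R)$ is stably parallelizable. Setting $v_1=v'+rv''$ and $v_2=v'-rv''$, we see that $Y$ is the quotient of
\begin{equation*}
\widetilde Y=(\A^1\setminus\{0\})\times Y_1\times Y_1
\end{equation*}
by the free involution $(r,v_1,v_2)\mapsto(-r,v_2,v_1)$. The real points of $Y$ over $t=1$ form $Y_1(\R)\times Y_1(\R)$. Those over $t=-1$ are the images of the points $(i,v,\bar v)$, and we identify them with $Y_1(\C)$. Put $o_t=(t,o,0)\in\widehat Y$.

We identify $\SB^p$ with $\R^p\cup\{\infty\}$ by stereographic projection. Let $L$ be a compact connected stably parallelizable manifold with boundary, of dimension $n+1-m$. Let $\lambda\colon L\to\SB^p$ be a smooth map equal to $0$ near some boundary point. Both will be specified later. Writing $D^j$ for the closed $j$-disc, put
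\begin{equation*}
B_+=\SB^p\times D^{n+1-p},\qquad B_-=\SB^m\times L.
\end{equation*}
Define a map $\varphi=(\varphi_1,\varphi_2)$ into $\widehat Y(\R)\times\SB^p$ as follows. On $B_+$, let $\varphi_1(a,b)$ be the point $(\iota(a),o)$ over $t=1$, and let $\varphi_2=0$. On $B_-$, let $\varphi_1(a,b)$ be the point $\kappa(a)$ over $t=-1$, and let $\varphi_2(a,b)=\lambda(b)$. Join $B_+$ to $B_-$ by a $1$-handle, attached along small boundary discs near which $\varphi$ has the constant values $(o_{\pm1},0)$. Call the result $B$, and extend $\varphi$ smoothly over the handle along the path $(o_t,0)$.

Let $\Sigma$ be the affine quadric $u_0^2+\dots+u_p^2=1$, with real locus $\SB^p$, and let $V=\widehat Y\times\Sigma\times\A^N$. For large $N$, the map $\varphi$ lifts to an embedding $B\subseteq V(\R)$. Its normal bundle is stably trivial and of large rank, hence trivial. A superscript $\circ$ will denote the part where $t\ne0$.

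\begin{lemma}\label{lem-X}
There is a smooth closed $n$-dimensional subscheme $\XC\subseteq V$ such that $X=\XC(\R)$ is an arbitrarily small $\mathcal C^\infty$ perturbation of $\partial B$, and the pair $(V^\circ(\C),\XC^\circ(\C))$ is $n$-connected.
\end{lemma}

\begin{proof}
Let $c=\dim V-n$. Lemma~\ref{lem-seif} gives a smooth map $V(\R)\to\R^c$ with regular zero set $\partial B$. Extend it to the ambient Euclidean space so that it equals $(0,\dots,0,1)$ outside a ball of radius $R$. Approximate it by a polynomial map on the ball of radius $3R$, and add $(|v|/2R)^{2l}$ to the last component, with $l$ large. That component is then positive outside the ball of radius $R$, and has positive definite leading form. So the zero set in $V(\R)$ is a small perturbation of $\partial B$, and stays so under small changes of the $c$ polynomials within those of degree at most $2l$.

After such a change, $\XC$ is a general linear section of $V$ in a Veronese embedding, and is smooth. The Lefschetz theorem \cite[Part~II, \S1.2]{GM} states that a smooth connected quasi-projective complex variety is $n$-connected relative to a general linear section of dimension $n$. Apply it to $V^\circ(\C)$.
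\end{proof}

We identify $X$ with $\partial B$ as a manifold. Fix a sphere $S_+=\SB^p\times\{\mathrm{point}\}$ in $X\cap B_+$.

\begin{lemma}\label{lem-h0}
There is a smooth map $h_0\colon X\to\SB^p$ that equals $0$ outside $B_+$, has odd degree on $S_+$, and can be approximated by nice maps.
\end{lemma}

\begin{proof}
Let $W\subseteq\XC\times\A^1$ be defined by $r^2=t$ and $v'+rv''\in Z_1$. It is finite over $\XC$. Recall that $o\notin Z_1$, and that $\iota$ meets $Z_1$ transversally at a single point $a\in\SB^p$. It follows from the definition of $\varphi$ that $W$ is smooth along $W(\R)$, and that $W(\R)$ embeds in $X$ as a small perturbation $M$ of $\{a\}\times\SB^{n-p}$. As $t>0$ on $M$, no nonreal point lies over $M$. By Lemma~\ref{lem-rec}, $M$ is a nonsingular Zariski locally closed subvariety. Its normal bundle is trivial. Let $h_0$ be a Pontryagin map with regular fiber $h_0^{-1}(\infty)=M$, equal to $0$ outside a thin tube, and apply Theorem~\ref{th-K}.
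\end{proof}

A \emph{test manifold} is a closed connected stably parallelizable $m$-dimensional submanifold $\Lambda\subseteq X\cap B_-$ such that the projection $\Lambda\to\SB^m$ has odd degree and $\varphi_2|_\Lambda$ is null homotopic.

\begin{proposition}\label{prop-obs}
Let $f\colon X\to\SB^p$ be a nice map of odd degree on $S_+$. Then there is a nonempty open set $O\subseteq\SB^p\setminus f(P(f))$ such that $f^{-1}(O)$ contains no test manifold.
\end{proposition}

\begin{proof}
Choose a regular value $y\notin f(P(f))$ of $f$, and let $O$ be the complement of $\{y\}\cup f(P(f))$. The Zariski closure $Z$ of $f^{-1}(y)$ in $\XC$ has pure codimension $p$ and real class $f^*(s_p)$. Its real points lie in $f^{-1}(y)\cup P(f)$. Suppose that $f^{-1}(O)$ contains a test manifold $\Lambda$. Then $\Lambda$ is disjoint from $Z(\C)$.

Let $\beta\colon\Lambda\to Y(\R)$ be the restriction of $\varphi_1$. Within $V^\circ(\R)$, the inclusion of $\Lambda$ is homotopic to $(\beta,0,0)$, and that of $S_+$ is homotopic to $(\varphi_1,0,0)$. By Lemma~\ref{lem-X}, a cohomology class of degree less than $n$ on $\XC^\circ(\C)$ extends uniquely to $V^\circ(\C)$. It can then be restricted to $Y\times\{0\}\times\{0\}$. We say that we \emph{move the class to} $Y$. This applies to ordinary and to equivariant classes, and also to classes relative to $\Lambda$, where the pair $(Y,\Lambda)$ is defined by the mapping cylinder of $\beta$. In degrees less than $n$, the operation commutes with Steenrod squares, with multiplication by $\omega$, and with pullback to $S_+$ and $\Lambda$.

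Let $g\colon W\to\XC^\circ$ be the proper morphism given by a resolution of $Z^\circ$. Let $\nu=g^*T_{\XC}-T_W$ be its virtual normal bundle, of rank $p$. Using equivariant Chern classes \cite{Ka} and the Gysin map with supports in $Z^\circ(\C)$, define
\begin{equation*}
z_i=g_*(c_i(\nu))\in\HG^{2p+2i}(\XC^\circ,\Lambda).
\end{equation*}
Move those of degree less than $n$ to $Y$, keeping the notation. They vanish at $o_{-1}$, which is joined to $\beta(\Lambda)$ by a path in $Y(\R)$. They vanish at $o_1$ as well, since $X$ has points near $S_+$ outside $Z(\C)$. By \eqref{eq-real} and the hypothesis on $f$,
\begin{equation}\label{eq-plus}
z_0|_{S_+}=\omega^ps_p.
\end{equation}

\emph{Case I.} Let $q$ be the largest power of $2$ dividing $2p+2$. Since $p+1$ is not a power of $2$, we have $2p+2\ge3q$, and so $q\le p$. Only the classes $z_i$ with $2i<q$ will be used.

For a line bundle on a scheme, the total equivariant Stiefel--Whitney class of the underlying real plane bundle is $1+\omega+c_1$. By the splitting principle, that of $\nu$ is $\sum c_i(\nu)(1+\omega)^{p-i}$. Apply the relative Wu formula $\Sq(g_*1)=g_*(w(\nu))$ of \cite{AH1}, with supports, to finite-dimensional approximations of the Borel constructions. Since $2p+q\le n$, we obtain
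\begin{equation}\label{eq-wu}
\Sq(z_0)=\sum_i z_i(1+\omega)^{p-i}\quad\text{in }\HG^*(Y,\Lambda),\text{ in degrees less than }2p+q.
\end{equation}

Let $e\in\HG^1(Y)$ be the class of the double covering $\widetilde Y\to Y$. Its pullback $\widetilde\Lambda$ to $\Lambda$ consists of two copies of $\Lambda$ interchanged by $G$, so $\beta^*e=\omega$. Let
\begin{equation*}
\textstyle\int\colon\HG^*(\Lambda)=H^*(\Lambda;\Z/2)[\omega]\to\Z/2[\omega]
\end{equation*}
be evaluation on the fundamental class. It commutes with $\Sq$, because the Wu classes of $\Lambda$ vanish in positive degrees.

\begin{assertion}\label{as-3}
Let $a\in\HG^j(Y)$ with $j+1<4p$. Then $\int\beta^*a=0$. If $a$ vanishes at $o_1$ and $o_{-1}$, then $ea=0$.
\end{assertion}

The points $o_t$ form a section $\C^*\subseteq Y(\C)$ of the projection $t$. The Borel construction of $\C^*$ is homotopy equivalent to $BG\vee BG$, so its equivariant classes are detected at $\pm1$. Thus a class $a$ vanishing at $o_{\pm1}$ lies in the summand $\HG^j(Y,\C^*)$. Consider the equivariant map $\mu\colon\C^*\times Y_1(\C)\to Y(\C)$ that sends $(r,v)$ to the image of $(r,v,o)$. Its image is the subbundle of $Y(\C)\to\C^*$ with fiber $Y_1(\C)\vee Y_1(\C)$, and it is a homeomorphism onto this image away from the section. The cohomology of $Y_1(\C)\times Y_1(\C)$ relative to the wedge vanishes below degree $4p$. Hence $\mu^*$ is injective on $\HG^*(Y,\C^*)$ in degrees less than $4p$. As $\mu$ lifts to $\widetilde Y$, we have $\mu^*e=0$, and therefore $ea=0$.

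For such $a$ it follows that $\omega\beta^*a=0$, so $\beta^*a=0$. A general class differs from one of this kind by a class pulled back from $\C^*$. The restriction of the latter to $\Lambda$ lies in $\Z/2[\omega]$ and is killed by $\int$. This proves Assertion~\ref{as-3}.

\medskip
By Assertion~\ref{as-3}, for $2i<q$ we can write
\begin{equation*}
ez_i=\delta\xi_i,\qquad \xi_i\in\HG^{2p+2i}(\Lambda),
\end{equation*}
where $\delta$ is the coboundary of the pair $(Y,\Lambda)$.

\begin{assertion}\label{as-4}
We have $\int\xi_0=1$.
\end{assertion}

Otherwise $\xi_0=\omega\xi$ for some $\xi$, since $\Lambda$ is connected and of dimension $2p$. Then $e(z_0+\delta\xi)=0$. By the Gysin sequence of the double covering, $z_0+\delta\xi$ is the transfer of a class in $\HG^{2p}(\widetilde Y,\widetilde\Lambda)$. The image of that class in $\HG^{2p}(\widetilde Y)$ has the form
\begin{equation*}
\varepsilon_1\zeta_1+\varepsilon_2\zeta_2+a,
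\end{equation*}
where $\varepsilon_1,\varepsilon_2\in\Z/2$, the classes $\zeta_1,\zeta_2$ are the pullbacks of $\zeta$ from the two factors $Y_1$, and $a$ comes from $\C^*$. In $\HG^{2p}(\widetilde\Lambda)=H^{2p}(\Lambda;\Z/2)$, the class $a$ restricts to zero. Both $\zeta_1$ and $\zeta_2$ restrict to the generator, because $\kappa$ and its conjugate are homotopy equivalences and $\Lambda\to\SB^{2p}$ has odd degree. Hence $\varepsilon_1=\varepsilon_2$.

The two lifts of $S_+$ to $\widetilde Y$ are $(1,\iota,o)$ and $(-1,o,\iota)$. By \eqref{eq-zeta}, the coefficient of $\omega^ps_p$ in the restriction of the transfer to $S_+$ is $\varepsilon_1+\varepsilon_2=0$. This contradicts \eqref{eq-plus} and proves Assertion~\ref{as-4}.

\medskip
Multiply \eqref{eq-wu} by $\Sq(e)=e(1+e)$. We find that
\begin{equation*}
\Sq(\xi_0)-\sum_i\xi_i(1+\omega)^{p+1-i}
\end{equation*}
lies, in degrees less than $2p+q$, in the kernel of $\delta$, which is the image of $\beta^*$. Apply $\int$, and use Assertions~\ref{as-3} and~\ref{as-4}. Since $\int\xi_i$ is $0$ or $\omega^{2i}$, there is a polynomial $F$ over $\Z/2$ with
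\begin{equation}\label{eq-series}
(1+\omega)^{-p-1}-F\Bigl(\frac{\omega^2}{1+\omega}\Bigr)\in(\omega^q)\subseteq\Z/2[[\omega]].
\end{equation}
The substitution $\omega\mapsto\omega/(1+\omega)$ fixes $\omega^2/(1+\omega)$, inverts $1+\omega$, and acts trivially on $(\omega^q)/(\omega^{q+1})$. Applying it to \eqref{eq-series} and subtracting, we get
\begin{equation*}
(1+\omega)^{2p+2}\equiv1\pmod{\omega^{q+1}}.
\end{equation*}
This is false, as $(1+\omega)^{2p+2}$ is an odd power of $1+\omega^q$.

\medskip
\emph{Case II.} Here we use the ordinary integral classes $g_*(1)$ and $g_*(c_1(\nu))$, of degrees $2p$ and $2p+2<n$. Move them to $Y$, and call the results $z'_0$ and $z'_1$. Since $\Lambda$ misses $Z(\C)$, we have $\beta^*z'_1=0$. The Wu formula gives $z'_1\equiv\Sq^2(z'_0)$ modulo $2$. Conjugation multiplies $z'_1$ by $(-1)^{p+1}=1$.

On the fiber $Y_1(\C)\times Y_1(\C)$ over $t=1$, the equivariant class $z_0$ vanishes at $o_1$, so it equals $\varepsilon_1\zeta_1+\varepsilon_2\zeta_2$. Here subscripts again indicate pullback from the two factors. By \eqref{eq-zeta} and \eqref{eq-plus}, $\varepsilon_1=1$. The monodromy around $t=0$ interchanges the factors, so $z'_1$ restricts to $a(\zeta'_1+\zeta'_2)$ for some integer $a$. The relation $z'_1\equiv\Sq^2(z'_0)$ shows that $a$ is odd. In particular $a\ne0$, and the invariance of $z'_1$ under conjugation implies that of $\zeta'$.

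The same expression for $z'_1$ holds on the fiber over $t=-1$, whose real points are the pairs $(v,\bar v)$. Consequently, $\beta^*z'_1$ is the pullback of $2a\,\kappa^*\zeta'$ under the map $\Lambda\to\SB^m$ of odd degree. This is a nonzero element of $H^m(\Lambda;\Z)\cong\Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-3}]
(i) Take $L=D^{n+1-m}$ and $\lambda=0$. Then $X$ is diffeomorphic to the connected manifold
\begin{equation*}
(\SB^p\times\SB^{n-p})\mathbin{\#}(\SB^m\times\SB^{n-m}).
\end{equation*}
Since $n-m\ge p$, there are disjoint closed $p$-discs $D_1,D_2\subseteq\partial L$ with $\SB^m\times D_j\subseteq X$. Let $H_1,H_2$ be opposite closed hemispheres of $\SB^p$. Choose a diffeomorphism from $D_j$ onto a closed cap containing $H_j$ in its interior. Its composite with the projection $\SB^m\times D_j\to D_j$ is null homotopic, and the map $h_0$ of Lemma~\ref{lem-h0} is constant on $\SB^m\times D_j$. By homotopy extension, $h_0$ is homotopic to a smooth map $h$ that agrees with these two composites. Thus $h$ is homotopic to a nice map.

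Suppose that a nice map $f$ is sufficiently close to $h$. Then $f$ is homotopic to $h$ by a homotopy that avoids $H_j$ on $\SB^m\times\partial D_j$, for $j=1,2$. In particular, $f$ has odd degree on $S_+$. Let $O$ be given by Proposition~\ref{prop-obs}. The map $f$ is smooth on $f^{-1}(O)$, so some $y'\in O$ is a regular value of its restrictions to both manifolds $\SB^m\times D_j$. Choose $j$ with $y'\in H_j$. The fiber over $y'$ in $\SB^m\times D_j$ is a closed submanifold with trivial normal bundle, homologous modulo $2$ to $\SB^m\times\{\mathrm{point}\}$. One of its components has odd degree over $\SB^m$. That component is a test manifold in $f^{-1}(O)$, which is impossible.

(ii) Take $L=\SB^p\times D^{n+1-m-p}$. Let $\lambda$ be the projection to $\SB^p$, followed by a map of degree one that equals $0$ near some point. Then $X\cap B_-$ contains a submanifold $\Pi=\SB^m\times\SB^p\times\{\mathrm{point}\}$. Let $f_1$ be a nice map close to $h_0$. Let $f_2\colon X\to\SB^p$ be the regular map induced by the projection $V\to\Sigma$; it is close to $\varphi_2$.

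Translations of $\R^p$ extend to a regular action on $\SB^p$. So addition in $\R^p$ extends to a regular map
\begin{equation*}
(\SB^p\times\SB^p)\setminus\{(\infty,\infty)\}\to\SB^p.
\end{equation*}
At each point of $X$, one of $h_0$ and $\varphi_2$ takes the value $0$. If the approximations are close enough, then $f_1+f_2$ is a well-defined continuous rational map, homotopic to $h_0+\varphi_2$.

Suppose that it is homotopic to a nice map $f$. Then $f$ has odd degree on $S_+$, and $f|_\Pi$ is homotopic to $\varphi_2|_\Pi$. Take $O$ as in Proposition~\ref{prop-obs}, and a regular value $y'\in O$ of $f|_\Pi$. As before, the fiber over $y'$ in $\Pi$ has a stably parallelizable component $\Lambda$ of odd degree over $\SB^m$. The map $\varphi_2|_\Lambda$ is homotopic to the constant map $f|_\Lambda$. So $\Lambda$ is a test manifold in $f^{-1}(O)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-1-5}]
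If $n\le b(p)$, then (A), (C) and (D) follow from Theorem~\ref{th-1-1}. Statement (B) follows from Theorem~\ref{th-1-4}, because an algebraic bordism class has algebraic fundamental class.

Let $n>b(p)$. Theorem~\ref{th-1-3}(i) disproves (A), and Theorem~\ref{th-1-3}(ii) disproves (D) and hence (C). Let $M$ be a regular fiber of the smooth map in Theorem~\ref{th-1-3}(i). Its normal bundle is trivial. Its homology class is algebraic, since the implication from (c) to (d) in Theorem~\ref{th-1-1} was proved in all dimensions. By Lemma~\ref{lem-bord}, its bordism class is algebraic. By Theorem~\ref{th-K}, it admits no weak algebraic approximation. This disproves (B).
\end{proof}

\end{document}
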